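\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dl}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\Eph}{E_{\mathrm{ph}}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The order of the phaseless error]{The order of the phaseless error in auxiliary-field quantum Monte Carlo}
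\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phaseless auxiliary-field quantum Monte Carlo approximates the ground state energy of a many-electron system by a weighted random walk on Slater determinants. A constraint keeps the weights nonnegative, at the price of a bias whose size has so far been assessed by benchmarks. We determine the order of this bias in the M{\o}ller--Plesset coupling parameter $\lambda$. With a Hartree--Fock trial state the method is exact through fourth order. With a configuration interaction trial state of level $n$ the error is $O(\lambda^{2\lfloor n/2\rfloor+5})$. These orders are attained. They are cases of a general expansion with explicit leading coefficients, which also covers coupled cluster trial states. The proof combines a stability estimate that is uniform in the projection time with a representation of the error by covariances.
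\end{abstract}

\maketitle
\textsc{AMS-Classification.} Primary 65C05, 81V55; Secondary 60H30, 65C30, 81Q15.

\section{Introduction}

Deterministic methods for the electronic Schr\"odinger equation are commonly ranked by the order of perturbation theory through which they are exact. Coupled cluster theory with singles and doubles (CCSD) is exact through third order, and CCSD(T) through fourth order \cite{HJO}. A leading stochastic competitor is the phaseless auxiliary-field quantum Monte Carlo method (AFQMC) of Zhang and Krakauer \cite{ZK}, see the reviews \cite{LPR,MZ}. Its error comes from a constraint on a random walk and not from the truncation of a series, so its place in this ranking is not evident. In this article we determine that place.

We consider the M{\o}ller--Plesset family of Hamiltonians
\begin{equation}\label{eq:H}
H=F+\lambda V=K-\frac12\sum_{j=1}^m v_j^2,\qquad K=F+\lambda U,\quad v_j=\ii\sqrt\lambda\,L_j .
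\end{equation}
Here $F$ is the Fock operator, whose ground state is the Hartree--Fock determinant $\Phi$, and $U,L_j$ are real symmetric one-body operators. The physical value is $\lambda=1$. Let $E_0$ and $\Psi$ be the ground state energy and ground state of $H$. A trial state $\psi$ determines the overlap, the local energy and the force bias
\[
O(\phi)=\langle\psi,\phi\rangle,\qquad E_L(\phi)=\frac{\langle\psi,H\phi\rangle}{O(\phi)},\qquad f_j(\phi)=\frac{\langle\psi,v_j\phi\rangle}{O(\phi)} .
\]
The force bias is singular on the nodal set $\{O=0\}$, and it is customary to cap it \cite{MZ,PKZ}. We put $g_j=f_j\min(1,R/|f_j|)$ with $R\in[1,\infty]$. Starting from $\phi_0=\Phi$ and $w_0=1$, the method with step size $h$ updates a determinant and its weight by
\begin{equation}\label{eq:scheme}
\begin{aligned}
\phi_{k+1}&=e^{-hK/2}\exp\big((\Delta W_k+hg)\cdot v\big)\,e^{-hK/2}\phi_k,\\
w_{k+1}&=w_k\,\big|S_k\,e^{-g\cdot\Delta W_k-h\,g\cdot g/2}\big|\,\max(0,\cos\arg S_k).
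\end{aligned}
\end{equation}
Here $g=g(\phi_k)$, $S_k=O(\phi_{k+1})/O(\phi_k)$, and the $\Delta W_k$ are increments of an $m$-dimensional Brownian motion. Without the modulus and the cosine, the scheme would formally be exact as $h\to0$, but the weights would be complex. The \emph{phaseless energy} $\Eph(t)$ is the weighted mean of $\Re E_L$ at projection time $t$ for the continuous-time version of \eqref{eq:scheme}, see Section~\ref{sec:walk}.

Little is known in general about $\Eph-E_0$. It vanishes if $\psi=\Psi$, because $E_L$ is then constant. It need not be positive \cite{CGOZ}, and it is size consistent as $h\to0$ \cite{LPR}. Stochastic differential equations for the walk appear in \cite{JLBF,Zh}, and a Fokker--Planck equation for its real-valued variant in \cite{LMS}. The mathematical analysis in \cite{CJL} concerns a different method, fixed-node diffusion Monte Carlo. Benchmarks place AFQMC with a Hartree--Fock trial state between CCSD and CCSD(T) \cite{LPR}, and beyond CCSD(T) once singles and doubles are included in the trial state \cite{Ma}. Kj{\o}nstad, Damour, Sharma and Chan \cite{KDSC} note that the relation between trial state and bias ``remains poorly understood''. They ask how much a controlled improvement of the trial state improves the energy, and they study this numerically. We know of no earlier a priori estimate of the bias. We answer the question for weak coupling.

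Our \emph{first main result}, Theorem~\ref{thm:stab}, says that walkers far from $\Phi$ contribute less than any power of $\lambda$, uniformly in $t$. This needs proof because $\Re E_L$ is in general unbounded below near the nodal set, so that rare walkers could acquire a dominant weight.

Our \emph{second main result}, Theorem~\ref{thm:main}, is an expansion of the bias. Give a term of order $\lambda^j$ at excitation level $l$ the weight $2j+l$. If all terms of $\psi-\Psi$ have weight at least $q\geq4$, then
\begin{equation}\label{eq:intro}
\limsup_{t\to\infty}|\Eph(t)-E_0|\leq C\lambda^{\alpha},\qquad \alpha=\min\big(\lceil q/2\rceil+3,\ 2\lfloor q/2\rfloor+1\big).
\end{equation}
The leading coefficient is explicit, and $\alpha$ is optimal for every $q$. The Hartree--Fock trial state has $\alpha=5$, the same error order as CCSD(T). Including singles and doubles gives $\alpha=7$. Adding triples does not raise this order, whereas adding triples and quadruples does.

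The high order has a simple source. In Thouless coordinates a typical walker has an imaginary part of size $\lambda^{1/2}$ but a real part of size only $\lambda$. This makes the quantities discarded in \eqref{eq:scheme} small, and they enter the energy only through covariances with other small quantities.

The results are asymptotic, with constants that depend on the model. They say nothing about strong correlation, where a better trial state can give a worse energy \cite{KDSC}, and we do not treat population control. The expansion holds for every finite cap $R$. It also holds without a cap for closed-shell Hartree--Fock trial states under a positivity condition. For finitely many walkers and $h\to0$, Corollary~\ref{cor:finite} covers all our trial states and arbitrary caps, including the usual choice $R=h^{-1/2}$.

Section~\ref{sec:prelim} fixes the setting. Stability is proved in Section~\ref{sec:analysis} and the expansion in Section~\ref{sec:error}. Section~\ref{sec:examples} treats the standard trial states and proves optimality. Appendix~\ref{sec:app} contains the estimate needed when there is no cap.

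\section{Preliminaries}\label{sec:prelim}

\noindent\emph{General notation.} Let $\cH=\bigwedge^N\bC^M$, with inner product linear in the second argument and creation operators $c_1^\dagger,\dots,c_M^\dagger$. The determinant $\Phi$ occupies the first $N$ orbitals. A vector is real if its coordinates in the basis of determinants are real. A one-body operator is a linear combination of the identity and the $c_a^\dagger c_b$. By $P_l$ we denote the orthogonal projection onto the span of the $l$-fold excitations of $\Phi$. Each $\xi\in\cH$ equals $\hat\xi\Phi$ for a unique operator $\hat\xi$ in the commutative algebra generated by the identity and the $c_a^\dagger c_i$, $i\leq N<a$. We write $x\cdot y=\sum_jx_jy_j$, and covariances are likewise bilinear. Throughout, $\eps=\sqrt\lambda$. Constants $C,c>0$ may change from line to line and are independent of $\lambda$ and $t$.

\subsection{Setting and assumptions}

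\begin{assumption}[Hamiltonian]\label{ass:H}
We have $F=\sum_{a\leq M}e_ac_a^\dagger c_a-\sum_{i\leq N}e_i$ with $\gamma:=\min_{i\leq N<a}(e_a-e_i)>0$. Further, $V=U+\frac12\sum_jL_j^2$ with real symmetric one-body operators $U,L_j$, and
\[
\langle\Phi,L_j\Phi\rangle=0,\qquad P_1V\Phi=0 .
\]
\end{assumption}

The first identity is the usual mean-field subtraction, and the second is Brillouin's theorem. Up to a constant, every Coulomb Hamiltonian in a finite basis that has a real Hartree--Fock solution with a gap takes this form at $\lambda=1$. We set
\[
b_j=L_j\Phi\in P_1\cH,\qquad A_j=P_1L_jP_1 .
\]
For small $\lambda$, the quantities $E_0$ and $\Psi$ are analytic, where we normalize $\langle\Phi,\Psi\rangle=1$.

Let $\cS_q$ be the space of convergent power series $\xi=\sum_j\lambda^j\xi^{(j)}$ with real coefficient vectors such that
\[
P_l\xi^{(j)}=0\quad\text{whenever }2j+l<q .
\]
Since $V$ lowers the excitation level by at most two, $\cS_q$ is invariant under $\lambda V$, and hence under $H-E_0$.

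\begin{assumption}[Trial state]\label{ass:psi}
We have $\psi-\Psi\in\cS_q$ for some integer $q\geq4$. Moreover $\langle\Phi,\psi\rangle=1$, and $\psi=\Phi$ at $\lambda=0$.
\end{assumption}

\begin{assumption}[Cap]\label{ass:R}
One of the following holds.
\begin{enumerate}
\item[(a)] $R\in[1,\infty)$ is fixed.
\item[(b)] $R=\infty$ and $\psi=\Phi$. There are $s\in\{1,2\}$ spin states, $\Phi$ occupies the same spatial orbitals for each of them, $F,U,L_j$ are spin independent, and the $b_j$ span the spin-independent single excitations.
\end{enumerate}
\end{assumption}

The spanning condition says that the matrix of two-electron integrals $(ia|jb)$ is positive definite. For the Coulomb interaction this holds exactly when the products of an occupied and a virtual spatial orbital are linearly independent.

\subsection{The walk in continuous time}\label{sec:walk}

The continuous-time version of \eqref{eq:scheme} is
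\begin{equation}\label{eq:sde}
\begin{aligned}
\dl\phi&=(-H+g\cdot v)\phi\,\dl t+v\phi\cdot\dl W, &\phi(0)&=\Phi,\\
\dl w&=-\cV w\,\dl t+w\Re(f-g)\cdot\dl W, & w(0)&=1,
\end{aligned}
\end{equation}
where $\cV=\Re E_L+\Im g\cdot\Im f-\frac12|\Im g|^2$; compare Lemma~\ref{lem:consistent}. Let $\zeta_n$ be the first time at which $|O(\phi)|\leq|\phi|/n$. The coefficients are locally Lipschitz, and $f,g,E_L$ are bounded before $\zeta_n$. Hence there is a unique solution up to $\zeta=\lim_n\zeta_n$. We set $w(t)=0$ for $t\geq\zeta$. The Stratonovich form of the first equation has $K$ in place of $H$. It contains only one-body operators, so $\phi(t)$ remains a nonzero Slater determinant. The phaseless energy is
\[
\Eph(t)=\frac{\bE[w(t)\Re E_L(\phi(t))]}{\bE[w(t)]}.
\]
It is well defined for small $\lambda$ by Theorem~\ref{thm:stab}.

\section{Analysis of the walk}\label{sec:analysis}

Assumptions~\ref{ass:H} and \ref{ass:psi} are in force from now on, and $\lambda$ is small.

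\subsection{Local coordinates and consistency}

By Thouless' theorem \cite{Th}, a determinant with $\langle\Phi,\phi\rangle\neq0$ is a multiple of
\[
y=e^{\hat T}\Phi,\qquad T=P_1\phi/\langle\Phi,\phi\rangle .
\]
We put $|T|=\infty$ if $\langle\Phi,\phi\rangle=0$, and $z=\phi/O(\phi)$. For $|T|\leq3$ we have $\langle\psi,y\rangle=1+O(\lambda)$, $|f|\leq C\eps$ and $|E_L|\leq C\lambda$. In this region, therefore,
\begin{equation}\label{eq:V}
g=f,\qquad \cV=\Re E_L+\tfrac12|\Im f|^2,\qquad|\cV|\leq C\lambda ,
\end{equation}
and It\^o's formula for quotients gives
\begin{align}
\dl z&=-(H-E_L)z\,\dl t+(v-f)z\cdot\dl W,\label{eq:z}\\
\dl T&=\big(-FT+\eps^2\beta(T)\big)\dl t+\ii\eps\sum_jB_j(T)\,\dl W_j,\label{eq:T}
\end{align}
with
\begin{align*}
B_j(T)&=P_1\big(L_j-\langle b_j,T\rangle\big)y,\\
\beta(T)&=-P_1\big(V-\langle\Phi,Vy\rangle\big)y-\sum_j\big(\langle\psi,L_jz\rangle-\langle b_j,T\rangle\big)B_j(T).
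\end{align*}
The maps $\beta$ and $B_j$ are holomorphic, bounded uniformly in $\lambda$, and real for real $T$. Assumption~\ref{ass:H} and $\psi=\Phi+O(\lambda)$ yield
\begin{equation}\label{eq:taylor}
\beta(0)=O(\lambda),\qquad B_j(T)=b_j+A_jT+O(|T|^2).
\end{equation}
We write $\cG$ for the generator of \eqref{eq:T} and $\tau$ for the first time at which $|T|\geq1$.

\begin{lemma}[Consistency]\label{lem:consistent}
Fix $t>0$, let $h=t/k$, and run \eqref{eq:scheme} with any cap $R(h)\in[1,\infty]$. On the event $\{\tau>t\}$, the pair $(T(\phi_k),w_k)$ converges in probability to $(T(\phi(t)),w(t))$ as $k\to\infty$.
\end{lemma}

\begin{proof}
With probability tending to one, all Brownian increments are bounded by $h^{1/3}$. For such increments and $|T|\leq3$, one step changes $(T,\log w)$ by a smooth function of $(T,h,\Delta W)$. Up to $O(h^{3/2}+|\Delta W|^3)$, the increments of $\phi$ and $\log w$ are
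\[
\big(\Delta W\cdot v+h(f\cdot v-K)+\tfrac12(\Delta W\cdot v)^2\big)\phi
\]
and
\[
\Re\Big[\big\langle\psi,\big(\tfrac12(\Delta W\cdot v)^2-hK\big)z\big\rangle+\tfrac h2f\cdot f-\tfrac12(f\cdot\Delta W)^2\Big]-\tfrac12(\Im f\cdot\Delta W)^2 .
\]
Expand the increment of $T$ to the same order. Replacing $\Delta W_i\Delta W_j$ by $h\delta_{ij}$ gives the Euler--Maruyama step for \eqref{eq:T} and for $\dl\log w=-\cV\,\dl t$. The two steps thus differ by a martingale difference of $L^2$-norm $O(h)$ and a remainder of $L^2$-norm $O(h^{3/2})$. After a smooth cutoff outside $\{|T|\leq2\}$, Doob's and Gronwall's inequalities give uniform mean-square convergence on $[0,t]$. On $\{\tau>t\}$ the cutoff is inactive with probability tending to one.
\end{proof}

\subsection{Stability}

Fix a smooth function $\chi$ of $|T|$ with values in $[0,1]$, equal to one for $|T|\leq1$ and to zero for $|T|\geq2$. Define
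\[
Z(t)=\bE[w(t)\chi(\phi(t))],\qquad \mu_t(G)=\frac{\bE[w(t)\,(\chi G)(\phi(t))]}{Z(t)},
\]
and let $\Cov_t$ denote the covariance under the probability measure $\mu_t$.

\begin{theorem}[Stability]\label{thm:stab}
Let Assumptions~\ref{ass:H}--\ref{ass:R} hold and let $p\geq1$ be an integer. There are $C,\lambda_0>0$ such that, for $\lambda\leq\lambda_0$ and all $t\geq0$, we have $0<Z(t)<\infty$ and
\begin{equation}\label{eq:far}
\bE\big[w(t)(1+|E_L|);\,|T|\geq1\big]\leq C\lambda^pZ(t).
\end{equation}
For smooth $G$ on $\{|T|\leq2\}$, the map $t\mapsto\mu_t(G)$ is absolutely continuous and
\begin{equation}\label{eq:evol}
\Big|\frac{\dl}{\dl t}\mu_t(G)-\mu_t(\cG G)+\Cov_t(\cV,G)\Big|\leq C\lambda^p\|G\|_{C^1}.
\end{equation}
\end{theorem}

\begin{proof}
We first remove the local energy by a change of measure. We then derive a Lyapunov inequality and close the argument by continuity in $t$.

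\smallskip\noindent
\textbf{Step 1:} Since $\dl O/O=(-E_L+g\cdot f)\dl t+f\cdot\dl W$, we have
\[
\dl|O|/|O|=\big(-\Re E_L+\Re(g\cdot f)+\tfrac12|\Im f|^2\big)\dl t+\Re f\cdot\dl W .
\]
Put $\kappa=\frac12(|\Im f|^2-|\Im g|^2)\geq0$. Comparison with \eqref{eq:sde} shows that, for $t<\zeta$,
\[
w(t)=|O(\phi(t))|\,e^{-\int_0^t\kappa}\exp\Big(-\int_0^t\Re g\cdot\dl W-\frac12\int_0^t|\Re g|^2\,\dl s\Big).
\]
We apply Girsanov's theorem up to $\zeta_n$ and let $n\to\infty$. For $G\geq0$ this gives
\begin{equation}\label{eq:girs}
\bE[w(t)G(\phi(t))]=\tilde\bE\big[e^{-\int_0^t\kappa}\,(|O|G)(\phi(t));\,t<\zeta\big],
\end{equation}
where, under $\tilde\bP$,
\begin{equation}\label{eq:tilde}
\dl\phi=(-H+\ii\Im g\cdot v)\phi\,\dl t+v\phi\cdot\dl W .
\end{equation}
The $v_j$ are skew-adjoint, so along \eqref{eq:tilde}
\begin{equation}\label{eq:norm}
\frac{\dl}{\dl t}\log|\phi|=-\frac{\langle\phi,(K+\eps\Im g\cdot L)\phi\rangle}{|\phi|^2}.
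\end{equation}

\smallskip\noindent
\textbf{Step 2:} In case (a) of Assumption~\ref{ass:R} put $Q=0$. In case (b) put
\[
Q=C_1\eps|\Im f|\,\mathbf 1_{\{\eps|T|\geq a_0\}},
\]
with $a_0$ from Lemma~\ref{lem:kato} and a large constant $C_1$. In case (b) we have $|f|\leq C\eps|T|$, so in both cases $|\Im g|\leq C$ wherever $Q=0$. As $F\geq0$, \eqref{eq:norm} gives
\begin{equation}\label{eq:growth}
|\phi(t)|\leq|\phi(0)|\exp\Big(C\eps t+\int_0^tQ\Big).
\end{equation}
Khasminskii's lemma \cite{Kh} states that $\sup_\phi\tilde\bE_\phi\int_0^\zeta Q\leq\theta<1$ implies $\sup_\phi\tilde\bE_\phi\exp(\int_0^\zeta Q)\leq(1-\theta)^{-1}$. With Lemma~\ref{lem:kato} we obtain
\begin{equation}\label{eq:khas}
\sup_\phi\tilde\bE_\phi\exp\Big(\int_0^\zeta Q\Big)\leq1+C\eps .
\end{equation}
In particular, $\tilde\bE[|\phi(t)|;t<\zeta]$ is locally bounded in $t$.

Let $\phi^\perp=(1-P_0)\phi$, $d=|\phi^\perp|/|\phi|$ and $\Theta=|\phi|\,d^{2p}$. The derivative of $\Theta$ in the direction $-F\phi$ is
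\[
\big(-2p+(2p-1)d^2\big)\frac{\langle\phi^\perp,F\phi^\perp\rangle}{|\phi^\perp|^2}\,\Theta\leq-\gamma\Theta .
\]
Further, $|\nabla\Theta|\leq Cd^{2p-1}$ and $|\nabla^2\Theta|\leq Cd^{2p-2}/|\phi|$. The other terms of the generator $\tilde\cG$ of \eqref{eq:tilde} therefore contribute at most $(C\eps d^{2p-1}+C\eps^2d^{2p-2}+Q)|\phi|$. Young's inequality yields
\begin{equation}\label{eq:lyap}
\tilde\cG\Theta\leq-\tfrac\gamma2\Theta+(C\lambda^p+Q)|\phi| .
\end{equation}
If $|T|\geq1$, then $d^2\geq\frac12$. Hence
\begin{equation}\label{eq:split}
|\phi|\,\mathbf 1_{\{|T|\geq1\}}\leq C\Theta,\qquad|\phi|\leq C(\chi|O|+\Theta).
\end{equation}
Set $\cN(t)=\tilde\bE[e^{-\int_0^t\kappa}\Theta(\phi(t));t<\zeta]$ and $a(t)=\tilde\bE[Q|\phi(t)|;t<\zeta]$. We apply It\^o's formula up to $\zeta_n$, drop the nonnegative contribution of the stopped paths, and use \eqref{eq:girs}, \eqref{eq:lyap} and \eqref{eq:split}. The result is
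\begin{equation}\label{eq:N1}
\cN(t)\leq\int_0^te^{-\gamma(t-s)/4}\big(C\lambda^pZ(s)+a(s)\big)\dl s .
\end{equation}

\smallskip\noindent
\textbf{Step 3:} We estimate $a$ in case (b), where $\kappa=0$. Before $\tau$ we have $Q=0$, and the rate \eqref{eq:norm} is bounded. Stopping \eqref{eq:lyap} at $\min(\tau,1)$ thus gives $\tilde\bP_\phi(\tau\leq1)\leq C(d(\phi)^{2p}+\lambda^p)$. By \eqref{eq:growth}, the strong Markov property at $\tau$, and \eqref{eq:khas},
\[
\tilde\bE_\phi\int_0^{1\wedge\zeta}Q|\phi(r)|\,\dl r\leq C|\phi|\,\tilde\bE_\phi\Big[e^{\int_0^{1\wedge\zeta}Q}-1\Big]\leq C\eps\big(\Theta(\phi)+\lambda^p|\phi|\big).
\]
With \eqref{eq:split} and the Markov property at time $s$, this gives $\int_s^{s+1}a\leq C\eps(\cN(s)+\lambda^pZ(s))$. For $r\geq1$ we write $a(r)=\int_{r-1}^ra(r)\,\dl s$ in \eqref{eq:N1} and interchange the integrals. In both cases we arrive at
\[
\cN(t)\leq\bar\cN(t):=C_2\lambda^pe^{-\gamma t/4}+C_2\int_0^te^{-\gamma(t-s)/4}\big(\eps\cN(s)+\lambda^pZ(s)\big)\dl s .
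\]

\smallskip\noindent
\textbf{Step 4:} For large $n$ the function $\chi$ vanishes at $\phi(\zeta_n)$. It\^o's formula and dominated convergence give
\begin{equation}\label{eq:dynkin}
\frac{\dl}{\dl t}\bE[w\chi G]=\bE[w\chi(\cG G-\cV G)]+O\big(\|G\|_{C^1}\cN(t)\big).
\end{equation}
Indeed, the terms containing derivatives of $\chi$ are supported in $\{1\leq|T|\leq2\}$, where \eqref{eq:girs} and \eqref{eq:split} apply. In particular $Z(0)=1$ and $Z'\geq-C(\lambda Z+\cN)$.

Let $C_*=2C_2(1+16/\gamma)$. The inequality $\bar\cN<C_*\lambda^pZ$ holds at time zero, and both sides are continuous. Suppose that it holds on $[0,t)$. For small $\lambda$ we then have $Z'\geq-\gamma Z/8$ there, so $0<Z(s)\leq e^{\gamma(t-s)/8}Z(t)$ for $s\leq t$. If $\eps C_*\leq1$, it follows that
\[
\bar\cN(t)\leq C_2\Big(1+\frac8\gamma(\eps C_*+1)\Big)\lambda^pZ(t)\leq\frac{C_*}2\lambda^pZ(t).
\]
Thus $\cN\leq C_*\lambda^pZ$ at all times. Since $|O|(1+|E_L|)\leq C|\phi|$, the bound \eqref{eq:far} follows from \eqref{eq:girs} and \eqref{eq:split}. The quotient rule and \eqref{eq:dynkin} give \eqref{eq:evol}.
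\end{proof}

\section{The phaseless error}\label{sec:error}

We introduce real variables $X,Y\in P_1\cH$ by
\begin{equation}\label{eq:scaling}
T=\ii\eps X+\eps^2Y .
\end{equation}
Let $q_e=2\lceil q/2\rceil$ and $q_o=2\lfloor q/2\rfloor+1$ be the smallest even and odd integers that are at least $q$. For fixed $X,Y$ define
\[
\rho=\lim_{\eps\to0}\eps^{-q_e}\Re(E_L-E_0),\qquad\iota=\lim_{\eps\to0}\eps^{-q_o}\Im E_L,\qquad J=\sum_j\langle b_j,Y\rangle^2 .
\]
By Lemma~\ref{lem:expand} the limits exist and are polynomials in $(X,Y)$. Let $\Xi_s=(X_s,Y_s)$ be the stationary solution of the triangular linear system
\begin{equation}\label{eq:limit}
\dl X=-FX\,\dl s+\sum_jb_j\,\dl W_j,\qquad\dl Y=-FY\,\dl s-\sum_jA_jX\,\dl W_j .
\end{equation}
We denote its law at a fixed time by $\pi$ and its generator by $\cG_0$.

\begin{theorem}[Expansion of the error]\label{thm:main}
Let Assumptions~\ref{ass:H}--\ref{ass:R} hold. Put $\alpha_1=\lceil q/2\rceil+3$, $\alpha_2=2\lfloor q/2\rfloor+1$, $\alpha=\min(\alpha_1,\alpha_2)$ and
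\[
c_1=-\frac12\int_0^\infty\Cov\big(J(\Xi_0),\rho(\Xi_s)\big)\dl s,\qquad c_2=-\int_0^\infty\Cov\big(\iota(\Xi_0),\iota(\Xi_s)\big)\dl s .
\]
There are $C,\lambda_0>0$ such that, for $0<\lambda\leq\lambda_0$ and all $t\geq0$,
\[
\big|\Eph(t)-E_0-c_1\lambda^{\alpha_1}-c_2\lambda^{\alpha_2}\big|\leq C\big(\lambda^{\alpha+1}+\lambda^{\lceil q/2\rceil}e^{-\gamma t/4}\big).
\]
\end{theorem}

\begin{remark}
The coefficient $c_1$ comes from the cosine in \eqref{eq:scheme}. The coefficient $c_2$ comes from the modulus. It is minus one half of an asymptotic variance, so $c_2\leq0$. Neither depends on $R$. Time correlations of the local energy are known to express perturbative corrections for real-space walks \cite{BM}.
\end{remark}

For the proof we expand overlaps in the variables \eqref{eq:scaling} (Section~\ref{sec:overlaps}) and compare $\mu_t$ with $\pi$ (Section~\ref{sec:moments}). In Section~\ref{sec:proof} we express the error through covariances. Below, $\Lambda$ stands for a power of $1+|X|+|Y|$ whose exponent may change from line to line.

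\subsection{Expansion of overlaps}\label{sec:overlaps}

\begin{lemma}\label{lem:expand}
Let $\xi\in\cS_q$, where in this lemma any $q\geq1$ is allowed. Suppose that $\xi$ is holomorphic and bounded by $\|\xi\|$ on a fixed complex disc around $\lambda=0$. There are real polynomials $\rho_\xi,\iota_\xi$ of degree at most $N$, linear in $\xi$ and with coefficients bounded by $C\|\xi\|$, such that for $|T|\leq2$
\[
\Re\langle\xi,z\rangle=\eps^{q_e}\big(\rho_\xi+O(\lambda\|\xi\|\Lambda)\big),\qquad\Im\langle\xi,z\rangle=\eps^{q_o}\big(\iota_\xi+O(\lambda\|\xi\|\Lambda)\big).
\]
\end{lemma}

\begin{proof}
With $\delta=\ii\eps$ we have $\lambda=-\delta^2$ and $T=\delta X-\delta^2Y$. Thus
\[
\langle\xi,y\rangle=\sum_{j\geq0}\sum_{l\leq N}\frac{(-1)^j\delta^{2j+l}}{l!}\big\langle P_l\xi^{(j)},(\hat X-\delta\hat Y)^l\Phi\big\rangle=\sum_{k\geq q}\delta^kG_k(X,Y).
\]
The $G_k$ are real polynomials of degree at most $N$. By Cauchy's estimates their coefficients are bounded by $C^k\|\xi\|$. The terms with even $k$ are real and those with odd $k$ are imaginary. This proves the claim with $y$ in place of $z$. The same expansion for $\psi-\Phi\in\cS_3$, together with $|\langle\psi,y\rangle|\geq\frac12$, gives $1/\langle\psi,y\rangle=1+O(\eps^3\Lambda)$. Passing to $z=y/\langle\psi,y\rangle$ therefore adds $O(\eps^{q+3}\|\xi\|\Lambda)$, which fits into both remainders.
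\end{proof}

We have $E_L-E_0=\langle\xi_0,z\rangle$ with
\[
\xi_0=(H-E_0)\psi=(H-E_0)(\psi-\Psi)\in\cS_q,
\]
so $\rho=\rho_{\xi_0}$ and $\iota=\iota_{\xi_0}$. Next, $L_j\psi\in\cS_1$ and $\rho_{L_j\psi}=\langle b_j,Y\rangle+\langle b_j,\psi^{(1)}\rangle$. The last term vanishes, because $q\geq4$ and $P_1V\Phi=0$ give $P_1\psi^{(1)}=P_1\Psi^{(1)}=0$. As $\Im f_j=\eps\Re\langle L_j\psi,z\rangle$, we obtain
\begin{equation}\label{eq:imf}
|\Im f|^2=\lambda^3\big(J+O(\lambda\Lambda)\big).
\end{equation}

\subsection{Convergence of moments}\label{sec:moments}

In the variables \eqref{eq:scaling}, equation \eqref{eq:T} reads
\begin{equation}\label{eq:XY}
\begin{aligned}
\dl X&=(-FX+\eps\Im\beta)\dl t+\textstyle\sum_j\Re B_j\,\dl W_j,\\
\dl Y&=(-FY+\Re\beta)\dl t-\textstyle\sum_j\eps^{-1}\Im B_j\,\dl W_j .
\end{aligned}
\end{equation}
Since $\beta$ and $B_j$ have real Taylor coefficients, $|\Im\beta|+|\Im B_j|\leq C\eps|X|$ for $|T|\leq2$. For the same reason \eqref{eq:taylor} gives
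\[
\Re\beta=O(\lambda\Lambda),\qquad\Re B_j=b_j+O(\lambda\Lambda),\qquad\eps^{-1}\Im B_j=A_jX+O(\lambda\Lambda).
\]
Hence the coefficients of $\cG$ and $\cG_0$ differ by $O(\lambda\Lambda)$.

\begin{lemma}\label{lem:moments}
For every polynomial $G(X,Y)$ there are $C,\lambda_0>0$ such that, for $\lambda\leq\lambda_0$ and $t\geq0$,
\[
\mu_t(|G|)\leq C,\qquad|\mu_t(G)-\pi(G)|\leq C\big(\lambda+e^{-\gamma t/2}\big).
\]
\end{lemma}

\begin{proof}
The $C^1$-norm of a polynomial in $(X,Y)$ on $\{|T|\leq2\}$ is at most a fixed negative power of $\lambda$. We can therefore choose $p$ so that the right-hand side of \eqref{eq:evol} is $O(\lambda)$. From \eqref{eq:XY}, the bound $|\Im B_j|\leq C\eps|X|$ and Young's inequality we get
\[
\cG|X|^{2k}\leq-\gamma|X|^{2k}+C,\qquad\cG|Y|^{2k}\leq-\gamma|Y|^{2k}+C(1+|X|^{2k}).
\]
By \eqref{eq:V}, $|\Cov_t(\cV,G)|\leq C\lambda\mu_t(|G|)$. Since $X=Y=0$ initially, \eqref{eq:evol} bounds first the moments of $X$ and then those of $Y$, uniformly in $t$. It follows that
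\begin{equation}\label{eq:momode}
\frac{\dl}{\dl t}\mu_t(G)=\mu_t(\cG_0G)+O(\lambda).
\end{equation}

Assign degree one to the coordinates of $X$ and degree two to those of $Y$. The second-order part of $\cG_0$ lowers the degree by two. Its first-order part is diagonal on monomials, with eigenvalues at most $-\gamma$ except on the constants. On the finite-dimensional space of polynomials of a given maximal degree we thus have $\|e^{t\cG_0}G-\pi(G)\|\leq Ce^{-\gamma t/2}\|G\|$. Variation of constants in \eqref{eq:momode}, applied to $G-\pi(G)$, finishes the proof.
\end{proof}

\begin{lemma}\label{lem:xi}
The vectors $\xi_s=e^{-s(H-E_0)}\xi_0$, $s\geq0$, belong to $\cS_q$ and satisfy $\|\xi_s\|\leq Ce^{-\gamma s/2}$ on a disc independent of $s$. Moreover $\rho_{\xi_s}=e^{s\cG_0}\rho$ and $\iota_{\xi_s}=e^{s\cG_0}\iota$.
\end{lemma}

\begin{proof}
The first claim holds because $H-E_0$ preserves $\cS_q$. The vector $\xi_0$ lies in the range of $H-E_0$, so it has no spectral component at $E_0$. For small complex $\lambda$, therefore,
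\[
\xi_s=\frac1{2\pi\ii}\oint e^{-s(\omega-E_0)}(\omega-H)^{-1}\xi_0\,\dl\omega,
\]
with a fixed contour in $\{\Re\omega\geq3\gamma/4\}$ around the nonzero spectrum of $F$. This gives the bound.

By \eqref{eq:z}, every $\xi\in\cS_q$ satisfies
\[
\cG\langle\xi,z\rangle=-\langle(H-E_0)\xi,z\rangle+(E_L-E_0)\langle\xi,z\rangle .
\]
Take real parts, divide by $\eps^{q_e}$, and let $\eps\to0$ for fixed $(X,Y)$. The series in the proof of Lemma~\ref{lem:expand} converge locally uniformly with all derivatives, and the last term above is $O(\eps^{2q})$. Hence $\cG_0\rho_\xi=-\rho_{(H-E_0)\xi}$, and so $\partial_s\rho_{\xi_s}=\cG_0\rho_{\xi_s}$. The imaginary parts are treated in the same way.
\end{proof}

\subsection{Representation of the error}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Theorem~\ref{thm:stab} with $p\geq\alpha+1$. Since $f(\bar\phi)=-\overline{f(\phi)}$ and $g(\bar\phi)=-\overline{g(\phi)}$, the pair $(\bar\phi,w)$ solves \eqref{eq:sde} with $-W$ in place of $W$. So $\mu_t$ is invariant under complex conjugation, and
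\[
e(t):=\mu_t(E_L)-E_0=\langle\xi_0,\mu_t(z)\rangle
\]
is real. We have $|e(t)|\leq C\lambda$, and \eqref{eq:far} gives $\Eph(t)-E_0=e(t)+O(\lambda^p)$.

Put $\Gamma=E_L-\cV=\ii\Im E_L-\frac12|\Im f|^2$. By \eqref{eq:z} and \eqref{eq:evol},
\[
\frac{\dl}{\dl t}\mu_t(z)=-\big(H-E_0-e(t)\big)\mu_t(z)+\Cov_t(\Gamma,z)+O(\lambda^p).
\]
We differentiate $s\mapsto\exp(\int_s^te)\langle\xi_{t-s},\mu_s(z)\rangle$, integrate over $[0,t]$ and take real parts. This yields
\begin{equation}\label{eq:duhamel}
e(t)=\exp\Big(\int_0^te\Big)\langle\xi_t,\Phi\rangle-\int_0^t\exp\Big(\int_{t-r}^te\Big)\,I(t-r,r)\,\dl r+O(\lambda^p),
\end{equation}
where
\[
I(s,r)=\tfrac12\Cov_s\big(|\Im f|^2,\Re\langle\xi_r,z\rangle\big)+\Cov_s\big(\Im E_L,\Im\langle\xi_r,z\rangle\big).
\]
By Lemma~\ref{lem:xi} and Lemma~\ref{lem:expand} at $T=0$, the first term of \eqref{eq:duhamel} is $O(\lambda^{\lceil q/2\rceil}e^{-\gamma t/4})$. Lemmas~\ref{lem:expand}--\ref{lem:xi} and \eqref{eq:imf} give
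\begin{align*}
I(s,r)={}&\tfrac12\lambda^{\alpha_1}\Cov_\pi\big(J,e^{r\cG_0}\rho\big)+\lambda^{\alpha_2}\Cov_\pi\big(\iota,e^{r\cG_0}\iota\big)\\
&+O\big(\lambda^\alpha e^{-\gamma r/2}(\lambda+e^{-\gamma s/2})\big).
\end{align*}
The two covariances here are $O(e^{-\gamma r/2})$. By the Markov property they are the integrands in the definitions of $c_1$ and $c_2$. Finally, $|\exp(\int_{t-r}^te)-1|\leq C\lambda re^{\gamma r/8}$ for small $\lambda$. We insert these estimates into \eqref{eq:duhamel} and extend the integral of the main terms to $[0,\infty)$. Since $\alpha\geq\lceil q/2\rceil$, the theorem follows.
\end{proof}

\subsection{Finitely many walkers}

The next result concerns the scheme \eqref{eq:scheme} itself. It does not need Assumption~\ref{ass:R}.

\begin{corollary}\label{cor:finite}
Let Assumptions~\ref{ass:H} and \ref{ass:psi} hold. Run $n$ independent copies of \eqref{eq:scheme} for $t/h$ steps, with any cap $R(h)\in[1,\infty]$. Let $\hat E$ be the weighted average of their values of $\Re E_L$. For every $p$ there are $C,\lambda_0>0$ with the following property. If $\lambda\leq\lambda_0$, $0<t\leq\lambda^{-1/2}$ and $\eta\in(0,1)$, then the probability of
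\[
\big|\hat E-E_0-c_1\lambda^{\alpha_1}-c_2\lambda^{\alpha_2}\big|>C\lambda^{\alpha+1}+C\lambda^{\lceil q/2\rceil}\big(e^{-\gamma t/4}+(\eta n)^{-1/2}\big)
\]
has limit superior at most $\eta+Cn\lambda^p$ as $h\to0$.
\end{corollary}

\begin{proof}
We may assume $p\geq\alpha+1$. Consider \eqref{eq:sde} with $R=1$. Before $\tau$, under both $\bP$ and $\tilde\bP$, the process $T$ has drift $-FT+O(\lambda)$ and diffusion coefficient $O(\eps)$. The drift of $|T|^{2p+2}$ is therefore at most $C\lambda^{p+1}$, and $\{\tau\leq t\}$ has probability $O(\lambda^p)$ under both measures. By \eqref{eq:growth}, $|\phi(t)|\leq C$ under $\tilde\bP$. Thus \eqref{eq:girs} gives $Z(t)\leq C$ and $\bE[w(t)(1+|E_L|);\tau\leq t]\leq C\lambda^p$.

On $\{\tau>t\}$ we have $c\leq w(t)\leq C$ by \eqref{eq:V}. The random variable
\[
w(t)\big(\Re E_L-\Eph(t)\big)\mathbf 1_{\{\tau>t\}}
\]
therefore has mean $O(\lambda^p)$. Its second moment is $O(\lambda^{2\lceil q/2\rceil})$ by Lemmas~\ref{lem:expand} and \ref{lem:moments} and Theorem~\ref{thm:main}. Outside an event of probability $Cn\lambda^p$, all $n$ copies satisfy $\tau>t$. Chebyshev's inequality and Theorem~\ref{thm:main} now give the claim for the continuous-time walkers, and Lemma~\ref{lem:consistent} transfers it to the scheme.
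\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Standard trial states}

Write $P_{\leq n}=\sum_{l\leq n}P_l$ and $P_{>n}=1-P_{\leq n}$. The configuration interaction (CI) state of level $n\geq1$ is the ground state of the compression of $H$ to $P_{\leq n}\cH$. For $n=1$ it equals $\Phi$. The coupled cluster (CC) state of level $n$ is $e^{\hat S_n}\Phi$. Here $S_n$ has components at levels $1,\dots,n$, vanishes at $\lambda=0$, and is the analytic solution of
\begin{equation}\label{eq:cc}
P_l\big(FS_n+\lambda e^{-\hat S_n}Ve^{\hat S_n}\Phi\big)=0,\qquad1\leq l\leq n .
\end{equation}
The following is the usual order counting for these methods \cite{HJO}, expressed in terms of $\cS_q$.

\begin{proposition}\label{prop:trial}
Let $q_n=2n+3$ for even $n$ and $q_n=2n+2$ for odd $n$. Assumption~\ref{ass:psi} holds with $q=q_n$ for the CI state of level $n$. It holds with $q=\min(3n+1,q_{n'})$ for $\psi=P_{\leq n'}e^{\hat S_n}\Phi$, $n'\geq n$.
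\end{proposition}

\begin{proof}
The perturbation recursion gives $P_l\Psi=O(\lambda^{\lceil l/2\rceil})$, and hence $P_{>n}\Psi\in\cS_{q_n}$. Both $\Psi$ and the CI state $\psi$ solve $P_l(F\xi+\lambda(V-\langle\Phi,V\xi\rangle)\xi)=0$ for $1\leq l\leq n$. Their difference $D=\psi-\Psi$ therefore satisfies
\[
D=-P_{>n}\Psi-\lambda F^{-1}(P_{\leq n}-P_0)\big[(V-\langle\Phi,V\psi\rangle)D-\langle\Phi,VD\rangle\Psi\big].
\]
The linear map acting on $D$ is $O(\lambda)$ and preserves every $\cS_q$. The Neumann series gives $D\in\cS_{q_n}$.

Write $\Psi=e^{\hat S}\Phi$, so that $S$ solves \eqref{eq:cc} for all $l\geq1$. A nested commutator of $V$ with excitations of levels $l_i$ is at most a $(2+\sum_i(l_i-1))$-body operator. By induction, $S^{(j)}$ has levels at most $j+1$, and so $P_{>n}S\in\cS_{3n+1}$. With $D=S_n-S$ and $S(\theta)=S+\theta D$ we have
\[
D=-P_{>n}S-\lambda F^{-1}(P_{\leq n}-P_0)\int_0^1e^{-\hat S(\theta)}[V,\hat D]e^{\hat S(\theta)}\Phi\,\dl\theta .
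\]
As before, $D\in\cS_{3n+1}$. Then also $e^{\hat S_n}\Phi-\Psi=e^{\hat S}(e^{\hat D}-1)\Phi\in\cS_{3n+1}$. The projection adds the error $-P_{>n'}\Psi\in\cS_{q_{n'}}$.
\end{proof}

For the CI state of level $n$ we obtain $\alpha=2\lfloor n/2\rfloor+5$. This is three more than the order of the CI energy error $\lambda\langle\Phi,V(\psi-\Psi)\rangle=O(\lambda^{2\lfloor n/2\rfloor+2})$. The table lists the exponents for the trial states of \cite[Table~I]{KDSC}, next to the mean AFQMC errors reported there. Those data were obtained at $\lambda=1$ and are not a test of the asymptotics, but their ordering agrees with that of $\alpha$.

\begin{center}
\begin{tabular}{lcccc}
trial state & $(n,n')$ & $q$ & $\alpha$ & error in \cite{KDSC} (m$E_h$)\\\hline
Hartree--Fock & $(1,1)$ & 4 & 5 & 1.25\\
CCSD & $(2,2)$ & 7 & 7 & 0.17\\
CCSD-TQ & $(2,4)$ & 7 & 7 & 0.10\\
CCSDT & $(3,3)$ & 8 & 7 & 0.09\\
CCSDT-Q & $(3,4)$ & 10 & 8 & 0.04\\
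CCSDTQ & $(4,4)$ & 11 & 9 & 0.01
\end{tabular}
\end{center}

For $\psi=\Phi$ put $\mathcal B(X,Y)=\langle\Phi,V\hat X\hat Y\Phi\rangle$. Then $E_L=\lambda\langle\Phi,V\Phi\rangle+\frac\lambda2\mathcal B(T,T)$. Hence $\rho=\mathrm{const}-\frac12\mathcal B(X,X)$ and $\iota=\mathcal B(X,Y)$, and the coefficient of $\lambda^5$ in the error is
\[
\int_0^\infty\Big[\tfrac14\Cov\big(J(\Xi_0),\mathcal B(X_s,X_s)\big)-\Cov\big(\mathcal B(X_0,Y_0),\mathcal B(X_s,Y_s)\big)\Big]\dl s .
\]

\subsection{Optimality of the orders}

\begin{proposition}
For every $q\geq4$ there are a Hamiltonian and a trial state for which the coefficient of $\lambda^\alpha$ in Theorem~\ref{thm:main} is nonzero. The same holds within the class of CI states of any given level. For the Hartree--Fock trial state the coefficient can have either sign.
\end{proposition}

\begin{proof}
Let $M=2N$, and call the pair of orbitals $\{i,N+i\}$ site $i$. Put $n_i=c_{N+i}^\dagger c_{N+i}$ and $\sigma_i=c_{N+i}^\dagger c_i+c_i^\dagger c_{N+i}$. For $\theta\geq1$ let
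\begin{gather*}
F=\sum_in_i,\qquad L_1=\sum_i\sigma_i,\qquad L_2=n_1,\qquad L_3=\sqrt{\theta-1}\,\sigma_1,\\
U=-\tfrac12(n_1+N+\theta-1).
\end{gather*}
The subspace with one electron per site is invariant, and on it $V=\sum_{i<j}\sigma_i\sigma_j$. Assumption~\ref{ass:H} holds. In the coordinates given by the vectors $\sigma_i\Phi$, we have $X=(x_1,\dots,x_N)$ and $Y=(\eta,0,\dots,0)$. The process $X$ is Gaussian and independent of $W_2$, with time correlation $e^{-|s|}$. All its covariances at equal times are $\frac12$, except that $\bE x_1^2=\theta/2$. Further, $\dl\eta=-\eta\,\dl s-x_1\dl W_2$, so that
\[
J=\theta\eta^2,\qquad\bE\big[\eta(0)^2\mid X\big]=\int_0^\infty e^{-2r}x_1(-r)^2\,\dl r .
\]

Let $N=2$ and $\psi=\Phi$. Then $\rho=\mathrm{const}-x_1x_2$, $\iota=x_2\eta$ and $\cG_0\iota=-2\iota$. Wick's formula gives
\begin{align*}
c_1&=\frac\theta2\int_0^\infty\!\!\int_0^\infty e^{-2r}\,\frac\theta2e^{-2(r+s)}\,\dl r\,\dl s=\frac{\theta^2}{32},\\
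c_2&=-\frac12\int_0^\infty e^{-2r}\Big(\frac\theta4+\frac12e^{-2r}\Big)\dl r=-\frac{\theta+1}{16}.
\end{align*}
The sum is $-3/32$ for $\theta=1$ and $1/32$ for $\theta=3$.

From now on $\theta=1$, so all $x_i$ equal one process $x$. If $\rho=\mathrm{const}-c\,x^{2k}$ with $c>0$ and $k\geq1$, then reversibility of $x$ gives
\begin{equation}\label{eq:pos}
c_1=\frac c2\int_0^\infty\!\!\int_0^\infty e^{-2r}e^{-2(r+s)}\Cov(x^2,x^{2k})\,\dl r\,\dl s=\frac c{16}\Cov(x^2,x^{2k})>0 .
\end{equation}
Let $N=2k+2$ with $k\geq1$. Since $V$ preserves the parity of the level, the CI states of levels $2k$ and $2k+1$ coincide, and we may take $q=4k+4$. Apart from a multiple of $\psi$, the vector $H\psi$ equals $\lambda P_NV\psi$. The matrix elements of $V$ are nonnegative, so the leading term of this vector is $(-1)^kc\lambda^{k+1}\sigma_1\cdots\sigma_N\Phi$ with $c>0$. Hence $\rho=\mathrm{const}-c\,x^N$. Now \eqref{eq:pos} applies, and $\alpha_1=2k+5<\alpha_2$.

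Finally let $N=2$. For even $q\geq6$ take $\psi=\Psi+\lambda^{q/2-1}\sigma_1\sigma_2\Phi$. Then $\rho=\mathrm{const}-2x^2$ and $\alpha_1<\alpha_2$, so \eqref{eq:pos} applies again. For odd $q\geq7$ the exponent $\alpha$ is the same as for $q+1$, and $\cS_{q+1}\subset\cS_q$. For $q=5$ take $\psi=\Psi+\lambda^2\sigma_1\Phi$. Then $\iota=x$, $c_2=-\frac12$ and $\alpha_2<\alpha_1$.
\end{proof}

\appendix
\section{The walk without a cap}\label{sec:app}

The following estimate was used in Step 2 of the proof of Theorem~\ref{thm:stab}.

\begin{lemma}\label{lem:kato}
Under Assumption~\ref{ass:R}(b) there are $a_0\geq1$ and $C$ such that, for $0<\eps\leq1$, the solution of \eqref{eq:tilde} satisfies
\[
\tilde\bE_\phi\int_0^\zeta|f|\,\mathbf 1_{\{\eps|T|\geq a_0\}}\,\dl t\leq C
\]
for every spin-independent initial determinant $\phi$ with $O(\phi)\neq0$.
\end{lemma}

\begin{proof}
The walker consists of $s$ identical spin factors, and we work with one of them. It solves \eqref{eq:tilde} for the one-spin operators, with $s\Im f$ in place of $\Im g$. This changes $|T|$ and $|f|$ only by constant factors. We identify single excitations with matrices. Then the real combinations of the $b_j$ are all real matrices of this size.

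We claim that there are $a_0,r_0,c>0$ such that
\begin{equation}\label{eq:claim}
\tilde\bP_\phi\big(\zeta\leq r_0(\eps a)^{-2}\big)\geq c\qquad\text{if }\eps a\geq a_0\text{ and }a\leq|T(\phi)|\leq2a .
\end{equation}
Given \eqref{eq:claim}, the strong Markov property bounds the expected total time in $\{a\leq|T|\leq2a\}$ by $r_0(\eps a)^{-2}/c$. In this set $|f|\leq C\eps a$. Summing over $a=2^ka_0/\eps$, $k\geq0$, proves the lemma.

\smallskip\noindent
\textbf{Step 1:} We rescale. Replace $\phi$ by $\sum_la^{-l}P_l\phi$ and use the time $r=(\eps a)^2t$. Up to a scalar, the initial state becomes $e^{\hat x}\Phi$ with $1\leq|x|\leq2$. The equation becomes
\begin{equation}\label{eq:resc}
\dl\phi=(-H^\circ+\ii s\Im f^\circ\cdot v^\circ)\phi\,\dl r+v^\circ\phi\cdot\dl W,\qquad f^\circ=\langle\Phi,v^\circ\phi\rangle/O(\phi).
\end{equation}
The part of $L_j$ that lowers the level is $\hat b_j^\dagger$. Therefore
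\[
v_j^\circ=\ii\hat b_j^\dagger+O(1/a_0),\qquad H^\circ=\tfrac12\sum_j(\hat b_j^\dagger)^2+O(1/a_0).
\]
The $\hat b_j^\dagger$ commute. Without the remainders, the solution is thus $\phi=e^{\xi\cdot\hat b^\dagger}e^{\hat x}\Phi$, where $\xi(0)=0\in\bC^m$ and
\begin{equation}\label{eq:xi}
\dl\xi=\ii\,\dl W-s\Re(\nabla D/D)\,\dl r,\qquad D(\xi)=O(\phi)=\det\big(1+(\xi\cdot b)^{\top}x\big).
\end{equation}

\smallskip\noindent
\textbf{Step 2:} For each $x\neq0$ we find $\xi_*$ with $D(\xi_*)=0$ and $\nabla D(\xi_*)\neq0$ such that \eqref{eq:xi} enters every neighborhood of $\xi_*$ before $\zeta$ with positive probability. The noise is additive, so it suffices to approach $\xi_*$ when $\dl W$ is replaced by a real control $u(r)\,\dl r$. With large controls we can follow, arbitrarily closely, any polygonal path in $\ii\mathbb R^m$ on which $D\neq0$.

Suppose that $x$ has rank one. Then $D$ is affine and nonconstant. The control $u=s\Im(\nabla D/D)$ gives $\xi'=-s\overline{\nabla D/D}$ and $(|D|^2)'=-2s|\nabla D|^2$. So $\xi$ converges to a zero of $D$ in finite time.

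Suppose next that $x$ is not a complex multiple of a real matrix. Then $\Im x$ is not a multiple of $\Re x$, so some real vector $\vartheta$ satisfies $(\Im x)\vartheta\notin\mathbb R\,(\Re x)\vartheta$. Choose a real vector $\vartheta'$ for which $\vartheta'^\top x\vartheta$ is nonzero and purely imaginary. Along a line with $\xi\cdot b=\ii\theta\,\vartheta'\vartheta^\top$, $\theta\in\mathbb R$, we have $D=1+\ii\theta\,\vartheta'^\top x\vartheta$. This function has a simple real zero.

In the remaining case $x=\omega\operatorname{diag}(x_1,x_2,\dots)$ in suitable real orthonormal bases, with $x_1,x_2>0$ and $\omega\in\bC\setminus\{0\}$. Along $\xi\cdot b=\ii\theta\operatorname{diag}(1,0,\dots)$ we have $D=1+\ii\theta\omega x_1$. If $\omega$ is purely imaginary, this has a simple real zero. Otherwise we move to the point $\xi_1$ with $\theta=1$. There
\[
D(\xi_1+\xi)=D(\xi_1)\det\big(1+(\xi\cdot b)^\top x'\big),\qquad x'=x\big(1+(\xi_1\cdot b)^\top x\big)^{-1}.
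\]
The matrix $x'$ arises from $x$ by dividing the first diagonal entry by the nonreal number $1+\ii\omega x_1$. So the preceding case applies to $x'$.

\smallskip\noindent
\textbf{Step 3:} Let $\phi_*$ correspond to $\xi_*$. We show that \eqref{eq:resc} is likely to be absorbed when it starts near $\phi_*$. For large $a_0$ we have $|f^\circ|\geq c/|O|$ on a small ball around $\phi_*$. By It\^o's formula, the drift of $|O|^{1/2}$ is
\[
|O|^{1/2}\Big(-\frac12\Re\frac{\langle\Phi,H^\circ\phi\rangle}{O}-\frac18|\Re f^\circ|^2-\frac{2s-1}4|\Im f^\circ|^2\Big).
\]
Since $O(\phi_*)=0$, this is at most $-c|O|^{-3/2}$ once the ball is small enough. Let $\sigma$ be the minimum of $\zeta$ and the exit time from the ball. As $1+|f^\circ|\leq C|O|^{-3/2}$ on the ball,
\[
\tilde\bE\int_0^\sigma(1+|f^\circ|)\,\dl r\leq C|O(\phi(0))|^{1/2}.
\]
Equation \eqref{eq:resc} and Doob's inequality then give $\tilde\bE\sup_{r<\sigma}|\phi(r)-\phi(0)|\leq C|O(\phi(0))|^{1/4}$. Consequently there is a neighborhood of $\phi_*$ from which $\sigma=\zeta\leq1$ with probability at least $\frac12$. This neighborhood does not depend on $a$, $\eps$ or the large constant $a_0$.

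\smallskip\noindent
\textbf{Step 4:} By Step 2, the limit equation enters this neighborhood with positive probability before some fixed time, while staying in a compact subset of $\{O\neq0\}$. On such sets the solution of \eqref{eq:resc} depends continuously, in probability, on $x$, $H^\circ$ and $v^\circ$. Together with Step 3, this proves \eqref{eq:claim} for initial values near any given $x$ and for large $a_0$. Compactness of $\{1\leq|x|\leq2\}$ completes the proof.
\end{proof}

\end{document}
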